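\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\ct}{\mathbin{\widehat{\otimes}}}
\newcommand{\K}{\mathbb K}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\injd}{id}

\begin{document}

\title{Derived tensor products and homological dimensions of Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is shown that in the category of Banach spaces $\Ext^n(\ell^p,\ell^q)\neq0$ for all $n\geq1$, $1<p\leq\infty$ and $1\leq q<\infty$. In particular Hilbert space has non-trivial self-extensions of every length. The same holds for any two spaces containing uniformly complemented copies of $\ell^p_m$ and $\ell^q_m$ respectively. It is then deduced that every non-negative integer is the projective and the flat dimension of a separable Banach space, and the injective dimension of its dual. This determines the possible values of Wodzicki's homological dimensions. Both results come from the monoidal structure on resolutions by $\ell^1$-spaces.
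\end{abstract}

\tableofcontents

\section{Introduction}

We would like to know how long resolutions of Banach spaces have to be. A Banach space $X$ is a quotient of some $\ell^1(S)$, so is the kernel of the quotient map, and so on. The resulting resolution defines the groups $\Ext^n(X,Y)$, and with them the projective, flat and injective dimensions. The problem of determining these dimensions goes back to Wodzicki (\cite{Wo94}, see also \cite{CCG21}, \cite{CC23}). It has two parts: which numbers occur, and what happens for the classical spaces. The test case for the second part is $\Ext^n(\ell^2,\ell^2)$.

Non-vanishing of $\Ext^1(\ell^2,\ell^2)$ is the solution of the three space problem for Hilbert spaces (\cite{ELP75}, \cite{KP79}). Other pairs, such as $(c_0,\ell^1)$, are also understood in degree $1$ (e.g.\@ \cite{CC23}). Non-vanishing of $\Ext^2(\ell^2,\ell^2)$ was proved in \cite{CCCFG21} by splicing two twisted Hilbert spaces. In \cite{CCG21}, where the dimensions of Hilbert spaces are studied as well, self-extensions of every length were found for the universal space of Kadec. As for the finite values, $\ell^1$ has projective dimension $0$, and Bourgain's uncomplemented copy of $\ell^1$ in $\ell^1$ (\cite{Bo81}) gives a quotient of dimension $1$. To our knowledge it has remained open whether $\Ext^n(\ell^2,\ell^2)\neq0$ for any $n\geq3$, and whether any finite dimension $\geq2$ occurs.

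\smallskip

We answer both questions. Theorem \ref{Classical} gives
\[
\Ext^n(\ell^p,\ell^q)\neq0\qquad\text{for all }n\geq1,\quad 1<p\leq\infty,\quad 1\leq q<\infty .
\]
The range is optimal, since $\ell^1$ is projective and $\ell^\infty$ is injective. The statement is local, so it applies equally to $L^p$-spaces, to uniformly convex spaces and to the pair $(c_0,\ell^1)$. Theorem \ref{AllValues} gives for each $n$ a separable Banach space of projective and flat dimension exactly $n$, whose dual has injective dimension $n$.

\smallskip

The idea we use is the one on which Borisov and Kremnizer build their theory of quasi-coherent sheaves in differential geometry (\cite{BK17}). The spaces $\ell^1(S)$ are projective, flat and closed under the completed projective tensor product $\ct$, hence the homotopy theory they generate is {\it monoidal}. (The three facts themselves are classical, and for the derived categories involved see \cite{Sch99}.) So one can multiply resolutions, even though $\ct$ is not exact on the spaces being resolved. We obtain both theorems by multiplying examples of degree $1$.

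The difficulty is to show that the products are not zero. Our cocycles are of finite rank, so each of them is a coboundary, and the information lies in the norms of the primitives. We therefore work with bounded sequences, which is evaluation at $\ell^1$ in the sense of \cite{BK17}, and test cocycles on sequences of chains whose boundaries tend to $0$. Such sequences can be multiplied, as F\o lner sets can, and the test is multiplicative.

For finite dimensions there is a second difficulty: a product of resolutions need not be a resolution. Here the first theorem helps, as it implies that a space of finite projective dimension has finite cotype. For each space of finite cotype we construct a non-split embedding $\ell^1\to\ell^1$ that remains an embedding after tensoring with this space. This lets us raise the dimension by exactly $1$.

\smallskip

Two further ingredients are borrowed. The cocycle of degree $1$ is that of Kalton and Peck (\cite{KP79}), and we estimate it by differentiating an analytic family, following Rochberg and Weiss (\cite{RW83}). Passing from finite dimensional estimates to infinite dimensional spaces by uniform boundedness is a standard technique for twisted sums (e.g.\@ \cite{CC23}).

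\medskip

The paper is arranged as follows.

\smallskip

In section \ref{Resolutions} we set up free resolutions and their products for sequences of Banach spaces. In section \ref{Dimensions} we recall the three dimensions, and in section \ref{Asymptotic} we introduce asymptotic cycles.

In section \ref{DegreeOne} we write down an asymptotic cycle that detects the Kalton--Peck cocycle. In section \ref{Products} we take its powers, and in section \ref{NonVanishing} we transfer the result to infinite dimensional spaces.

In section \ref{Embeddings} we construct the embeddings of $\ell^1$, and in section \ref{Prescribing} we use them to realize every dimension.

\section{Homological algebra of families of Banach spaces}

This section adapts the linear part of \cite{BK17} to sequences of Banach spaces, with chain complexes in place of simplicial objects. The field of scalars $\K$ is $\mathbb R$ or $\mathbb C$, and all pairings are bilinear. Direct sums carry the $\ell^1$-norm. Complexes are concentrated in degrees $\geq0$, and the differential $d$ has degree $-1$.

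\subsection{Free resolutions and monoidal structure}\label{Resolutions}

\begin{definition}
\begin{itemize}
\item[1.] {\it A family} is a sequence $X=(X_L)_{L\geq1}$ of Banach spaces. {\it A morphism} of families is a uniformly bounded sequence of operators. Tensor products of families are taken for each $L$ separately. A Banach space is regarded as a constant family.
\item[2.] A complex of families is {\it exact}, if in each degree there is a constant $C$, independent of $L$, such that every cycle $z$ equals $dy$ for some $y$ with $\|y\|\leq C\|z\|$.
\item[3.] {\it A resolution} of $X$ is a complex $Q$ with a morphism $\epsilon\colon Q_0\to X$, such that $\ldots\to Q_1\to Q_0\to X\to0$ is an exact complex.
\item[4.] A family is {\it free}, if it is isomorphic to $(\ell^1(S_L))_L$ for some sets $S_L$.
\end{itemize}
\end{definition}

By the open mapping theorem a complex of Banach spaces is exact as a constant family, if and only if it is exact as a complex of vector spaces.

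Every family has a free resolution $P(X)$. For each $L$ we let $P_0(X)$ be $\ell^1$ of the closed unit ball of $X$, with basis vectors $[x]$ and $\epsilon[x]=x$. Then $P_1(X)$ is $\ell^1$ of the closed unit ball of $\ker\epsilon$, and so on.

\smallskip

Let $P$ be a complex and $Y$ a family. {\it An $n$-cocycle} is a morphism $\phi\colon P_n\to Y$ with $\phi d=0$. We write $\phi\sim\phi'$, if $\phi-\phi'=\psi d$ for a morphism $\psi\colon P_{n-1}\to Y$. {\it A chain map of degree $-n$} is a collection of morphisms $\Phi\colon P_k\to Q_{k-n}$ with $d\Phi=(-1)^n\Phi d$. Two such maps are {\it homotopic}, if they differ by $dh+(-1)^nhd$ for some morphisms $h\colon P_k\to Q_{k-n+1}$. Composition with a chain map preserves cocycles and the relation $\sim$. If $\Phi,\Phi'$ are homotopic, then $\psi\Phi\sim\psi\Phi'$ for every cocycle $\psi$.

\begin{lemma}\label{Comparison}
Let $P$ be a complex of free families, and let $Q$ be a resolution of $Y$. Every $n$-cocycle $P_n\to Y$ equals $\epsilon\Phi$ for a chain map $\Phi\colon P\to Q$ of degree $-n$. Two such chain maps with $\epsilon\Phi\sim\epsilon\Phi'$ are homotopic.
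\end{lemma}
\begin{proof}
A morphism out of a free family is a uniformly bounded choice of images for the basis vectors. Hence a morphism from a free family to $Y$ lifts to $Q_0$, and a morphism to the cycles of the augmented complex in degree $k$ lifts to $Q_{k+1}$. The usual induction on degree now constructs the chain map and the homotopy.
\end{proof}

We call $\Phi$ {\it a lift} of the cocycle. For a morphism $u\colon X\to Y$ we denote by $P(u)\colon P(X)\to P(Y)$ a lift of $u\epsilon$. Note that in the lemma $P$ is not required to be a resolution, nor $Q$ to be free.

\begin{lemma}\label{Monoidal}
{\rm(Cf.\@ \cite{BK17} \S2.3, \S2.6)} The tensor product of two free families is free. Tensoring with a free family preserves exact complexes.
\end{lemma}
\begin{proof}
Both claims follow from the isometry $\ell^1(S)\ct X=\ell^1(S;X)$.
\end{proof}

Thus $P(X)\ct P(X')$, with $d(x\otimes y)=dx\otimes y+(-1)^{\deg x}x\otimes dy$, is a complex of free families. It is the derived tensor product of $X$ and $X'$. By Lemma \ref{Comparison}, for every morphism $m\colon X\ct X'\to X''$ the $0$-cocycle $m(\epsilon\otimes\epsilon)$ has a lift
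\begin{equation}\label{Mu}
\mu\colon P(X)\ct P(X')\longrightarrow P(X''),
\end{equation}
unique up to homotopy.

\subsection{Homological dimensions}\label{Dimensions}

For Banach spaces $X,Y$ let $\Ext^n(X,Y)$ be the $n$-th cohomology of the complex of Banach spaces $\Hom(P(X),Y)$, with the quotient topology. Any other resolution of $X$ by $\ell^1$-spaces gives the same result. These are the usual groups of Yoneda extensions (e.g.\@ \cite{CCG21}).

\begin{definition} (\cite{Wo94}, \cite{CCG21}) {\it The projective, flat and injective dimensions} of a Banach space $X\neq0$ are
\begin{align*}
\pd X&=\sup\{n\mid \Ext^n(X,Y)\neq0\text{ for some }Y\},\\
\fd X&=\sup\{n\mid \Ext^n(X,W^*)\neq0\text{ for some }W\},\\
\injd X&=\sup\{n\mid \Ext^n(W,X)\neq0\text{ for some }W\}.
\end{align*}
\end{definition}

Equivalently, they are the least lengths of a projective, a flat and an injective resolution of $X$. The relations between them are known, and we include the short proof.

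\begin{proposition}\label{Relations}
We have $\injd X^*=\fd X\leq\pd X$. If $\pd X<\infty$, then $\fd X=\pd X$.
\end{proposition}
\begin{proof}
Consider the double complex $(P_i(X)\ct P_j(W))^*$. By Lemma \ref{Monoidal} and the Hahn--Banach theorem its rows and columns have cohomology only in degree $0$. There we obtain the complexes $\Hom(P(X),W^*)$ and $\Hom(P(W),X^*)$. Hence $\Ext^n(X,W^*)\cong\Ext^n(W,X^*)$, which gives the equality. The inequality is clear.

Let $\pd X=n$ and $\Ext^n(X,Y)\neq0$. As $\Ext^{n+1}(X,-)=0$, the long exact sequence shows that $\Ext^n(X,P_0(Y))\to\Ext^n(X,Y)$ is onto. Since $P_0(Y)$ is a dual space, $\fd X\geq n$.
\end{proof}

\begin{example}\label{LOne}
The space $L^1[0,1]$ is flat, its dual being injective. It is not projective, as it lacks the Schur property. So $\fd L^1[0,1]=0$ and $\pd L^1[0,1]=\infty$ (cf.\@ \cite{Wo94}).
\end{example}

\subsection{Asymptotic cycles}\label{Asymptotic}

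\begin{definition}
Let $P$ be a complex of families, and let $W$ be a family. {\it An asymptotic $n$-cycle} in $P\ct W$ is a bounded sequence $c=(c_L)$, $c_L\in(P_n\ct W)_L$, such that $\|dc_L\|\to0$ as $L\to\infty$.
\end{definition}

Chain maps of degree $0$ and morphisms of the coefficients $W$ preserve asymptotic cycles. Given asymptotic cycles $c$ in $P\ct W$ and $c'$ in $P'\ct W'$, we regard $c_L\otimes c'_L$ as an element of $(P\ct P')\ct(W\ct W')$ and denote this sequence by $c\times c'$. It is an asymptotic cycle, because
\begin{equation}\label{Leibniz}
\begin{split}
\|(c\times c')_L\|&=\|c_L\|\,\|c'_L\|,\\
\|d(c\times c')_L\|&\leq\|dc_L\|\,\|c'_L\|+\|c_L\|\,\|dc'_L\|.
\end{split}
\end{equation}

Suppose we have a morphism $Y\ct W\to\K$ and an $n$-cocycle $\phi\colon P_n\to Y$. Applying $\phi_L\otimes1$ to $c_L$ and then this morphism, we get a bounded sequence of scalars. We denote its class by
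\[
\langle\phi,c\rangle\in\ell^\infty/c_0 .
\]

\begin{lemma}\label{Stokes}
If $\phi\sim\phi'$, then $\langle\phi,c\rangle=\langle\phi',c\rangle$.
\end{lemma}
\begin{proof}
If $\phi-\phi'=\psi d$, then $\|((\phi_L-\phi'_L)\otimes1)c_L\|\leq\|\psi_L\|\,\|dc_L\|\to0$.
\end{proof}

\section{Extensions between classical spaces}

In this section we construct in every degree a cocycle and an asymptotic cycle that pair to $1$. All finite sets carry the uniform probability measure. We put $\Omega=\{1,2,3,4\}$ and consider for each $n\geq1$ the families
\[
V(n)=\big(L^\infty(\Omega^{nL})\big)_L,\qquad H(n)=\big(L^2(\Omega^{nL})\big)_L .
\]
The identity on functions is a morphism $\iota\colon V(n)\to H(n)$. We pair $H(n)$ with $V(n)$ by $f\otimes g\mapsto\int fg$.

\subsection{A cycle of degree one}\label{DegreeOne}

The space $L^2(\Omega)$ has two orthonormal bases consisting of $\pm1$-valued functions:
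\begin{align*}
a_1,\ldots,a_4&=(1,1,1,1),\ (1,1,-1,-1),\ (1,-1,1,-1),\ (1,-1,-1,1),\\
b_1,\ldots,b_4&=(-1,1,1,1),\ (1,-1,1,1),\ (1,1,-1,1),\ (1,1,1,-1).
\end{align*}
We have $b_j=\sum_iu_{ji}a_i$, where $(u_{ji})$ is an orthogonal matrix with entries $\pm\frac12$.

For $0\leq t\leq L$ let $\mathcal B_t$ be the set of products $x_1\otimes\ldots\otimes x_L$, whose first $t$ factors are among the $b_j$ and whose other factors are among the $a_i$. Each $\mathcal B_t$ is an orthonormal basis of $L^2(\Omega^L)$, and its $4^L$ elements have norm $1$ also in $L^\infty(\Omega^L)$. So we can define
\[
\gamma_t=4^{-L}\sum_{x\in\mathcal B_t}[x]\otimes x\ \in\ \big(P_0(V(1))\ct V(1)\big)_L,\qquad\|\gamma_t\|\leq1 .
\]

\begin{lemma}\label{Cycle}
There is an asymptotic $1$-cycle $c$ in $P(V(1))\ct V(1)$ with $dc_L=(\gamma_L-\gamma_0)/L$.
\end{lemma}
\begin{proof}
Fix $1\leq t\leq L$ and all factors except the $t$-th. Let $y_i\in\mathcal B_{t-1}$ and $z_j\in\mathcal B_t$ be the products having $a_i$, respectively $b_j$, in the $t$-th place. Then $z_j=\sum_iu_{ji}y_i$ and $y_i=\sum_ju_{ji}z_j$, whence
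\[
\sum_j[z_j]\otimes z_j-\sum_i[y_i]\otimes y_i=\sum_jr_j\otimes z_j,\qquad r_j:=[z_j]-\sum_iu_{ji}[y_i].
\]
Each $r_j$ lies in $\ker\epsilon$ and has norm $3$, so it is the boundary of $3[r_j/3]$. Summing over the other factors and dividing by $4^L$, we get $\gamma_t-\gamma_{t-1}=de_t$ with $\|e_t\|\leq3$. Put $c_L=(e_1+\ldots+e_L)/L$. Then $\|c_L\|\leq3$ and $\|dc_L\|\leq2/L$.
\end{proof}

The two ends $\gamma_0$ and $\gamma_L$ are distinguished by entropy. For $x\in L^2(\Omega^L)$ let $(x_a)_{a\in\mathcal B_0}$ be its coordinates in the basis $\mathcal B_0$. With $0\log0=0$, define
\[
\omega_L\colon P_0(H(1))_L\longrightarrow H(1)_L,\qquad\omega_L[x]=\sum_{a\in\mathcal B_0}x_a\log|x_a|\cdot a .
\]
Each $\omega_L$ is bounded, but the bound depends on $L$.

\begin{lemma}\label{KaltonPeck}
{\rm(\cite{KP79}, \cite{RW83})} If $\epsilon\lambda=0$, then $\|\omega_L\lambda\|\leq\|\lambda\|$.
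\end{lemma}
\begin{proof}
Write $\lambda=\sum_x\lambda_x[x]$, and let $y$ be a unit vector in $L^2(\Omega^L)$. On the strip $0<\operatorname{Re}z<1$ consider
\[
G(z)=\sum_x\lambda_x\sum_ax_ay_a\,|x_a|^{2z-1}|y_a|^{1-2z},
\]
where the terms with $x_ay_a=0$ are omitted. By H\"older's inequality each inner sum has modulus at most $1$. So $G$ is holomorphic, $|G|\leq\|\lambda\|$, and Cauchy's estimate gives $|G'(\frac12)|\leq2\|\lambda\|$. On the other hand
\[
G'(\tfrac12)=2\sum_a(\omega_L\lambda)_a\,y_a-2\sum_a(\epsilon\lambda)_a\,y_a\log|y_a|,
\]
and the second sum vanishes. It remains to take the supremum over $y$.
\end{proof}

Consequently $\kappa_L=\omega_Ld$ is uniformly bounded, i.e.\@ $\kappa$ is a $1$-cocycle on $P(H(1))$ with values in $H(1)$.

\begin{lemma}\label{Base}
We have $\langle\kappa P(\iota),c\rangle=-\log2$.
\end{lemma}
\begin{proof}
By Lemmas \ref{Comparison} and \ref{Stokes} the choice of $P(\iota)$ does not matter, and we take it to be $[x]\mapsto[x]$ in degree $0$. Then we have to apply $\omega_L\otimes1$ and the pairing to $(\gamma_L-\gamma_0)/L$. For $x\in\mathcal B_0$ we have $\omega_L[x]=0$. For $x\in\mathcal B_L$ all coordinates have modulus $2^{-L}$, so $\omega_L[x]=-L\log2\cdot x$, and $\int x^2=1$.
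\end{proof}

\subsection{Products}\label{Products}

Let $(S_L)$, $(S'_L)$ be sequences of non-empty finite sets, and consider the families $H=L^2(S)$, $H'=L^2(S')$, $H''=L^2(S\times S')$. The product of functions $m\colon H\ct H'\to H''$ gives a chain map $\mu$ as in (\ref{Mu}).

For cocycles $\phi\colon P_k\to H$ and $\psi\colon P'_l\to H'$ on any two complexes, let $\phi\boxtimes\psi$ be the $(k+l)$-cocycle on $P\ct P'$ that equals $m(\phi\otimes\psi)$ on $P_k\ct P'_l$ and vanishes on the other summands. For example $\epsilon\mu=\epsilon\boxtimes\epsilon$. We need to know that such products descend from the derived tensor product to the Hilbert tensor product.

\begin{lemma}\label{Descent}
For any cocycles $\phi\colon P_k(H)\to H$ and $\psi\colon P_l(H')\to H'$ there is a cocycle $\chi\colon P_{k+l}(H'')\to H''$ with $\chi\mu\sim\phi\boxtimes\psi$.
\end{lemma}
\begin{proof}
The functor $F(E)=L^2(S';E)$ on families preserves exact complexes, since preimages can be chosen at each point of $S'_L$ separately. Also $F(H)=H''$. Thus $F(P(H))$ is a resolution of $H''$, and $\epsilon\colon P_0(H'')\to H''$ has a lift $\rho\colon P(H'')\to F(P(H))$. Put $\phi'=F(\phi)\rho$.

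Define a chain map $\nu\colon P(H)\ct P(H')\to F(P(H))$ as follows. If $\deg y=0$, then $\nu(x\otimes y)$ is the function $s\mapsto(\epsilon y)(s)\,x$, and otherwise $\nu(x\otimes y)=0$. Both $\nu$ and $\rho\mu$ are lifts of $\epsilon\boxtimes\epsilon$. Their domain is free, so they are homotopic by Lemma \ref{Comparison}. Therefore
\[
\phi'\mu\sim F(\phi)\nu=\phi\boxtimes\epsilon .
\]
The same argument with the functor $L^2(S;-)$ gives a cocycle $\psi'\colon P_l(H'')\to H''$ with $\psi'\mu\sim\epsilon\boxtimes\psi$.

Now let $\Phi\colon P(H)\to P(H)$ and $\Phi'\colon P(H'')\to P(H'')$ be lifts of $\phi$ and $\phi'$. The chain maps $\Phi'\mu$ and $\mu(\Phi\otimes1)$ have degree $-k$, and
\[
\epsilon\Phi'\mu=\phi'\mu\sim\phi\boxtimes\epsilon=\epsilon\mu(\Phi\otimes1).
\]
So they are homotopic, again by Lemma \ref{Comparison}. For $\chi=\psi'\Phi'$ we obtain
\[
\chi\mu\sim\psi'\mu(\Phi\otimes1)\sim(\epsilon\boxtimes\psi)(\Phi\otimes1)=\phi\boxtimes\psi .\qedhere
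\]
\end{proof}

\begin{proposition}\label{AllDegrees}
For every $n\geq1$ there are a cocycle $\xi_n\colon P_n(H(n))\to H(n)$ and an asymptotic $n$-cycle $c^n$ in $P(V(n))\ct V(n)$, such that
\[
\langle\xi_nP(\iota),c^n\rangle=1 .
\]
\end{proposition}
\begin{proof}
For $n=1$ we take $\xi_1=-\kappa/\log2$ and $c^1=c$ (Lemma \ref{Base}). Suppose $\xi_n$ and $c^n$ are constructed. The product of functions gives morphisms
\[
m_V\colon V(n)\ct V(1)\to V(n+1),\qquad m_H\colon H(n)\ct H(1)\to H(n+1),
\]
and corresponding chain maps $\mu_V$, $\mu_H$. Put $c^{n+1}=(\mu_V\otimes m_V)(c^n\times c^1)$. This is an asymptotic cycle by (\ref{Leibniz}). Using Lemma \ref{Descent} choose $\xi_{n+1}$ with $\xi_{n+1}\mu_H\sim\xi_n\boxtimes\xi_1$.

Since $\iota m_V=m_H(\iota\otimes\iota)$, the maps $P(\iota)\mu_V$ and $\mu_H(P(\iota)\otimes P(\iota))$ lift the same $0$-cocycle, and hence are homotopic. It follows that
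\[
\xi_{n+1}P(\iota)\mu_V\sim(\xi_nP(\iota))\boxtimes(\xi_1P(\iota)).
\]
We evaluate both sides on $c^n\times c^1$, pairing $H(n+1)$ with $V(n)\ct V(1)$ through $m_V$. Lemma \ref{Stokes} and Fubini's theorem give
\[
\langle\xi_{n+1}P(\iota),c^{n+1}\rangle=\langle\xi_nP(\iota),c^n\rangle\,\langle\xi_1P(\iota),c^1\rangle=1 .\qedhere
\]
\end{proof}

\subsection{Non-vanishing in all degrees}\label{NonVanishing}

We write $\ell^p_m$ for $\K^m$ with the $p$-norm.

\begin{definition}
A Banach space $X$ {\it contains uniformly complemented $\ell^p_m$}, if the identity of the family $(\ell^p_m)_{m\geq1}$ factors through the constant family $X$. It has {\it finite cotype}, if there are $2\leq r<\infty$ and $C$ such that for all $m$ and all $x_1,\ldots,x_m\in X$
\begin{equation}\label{Cotype}
\Big(\sum_i\|x_i\|^r\Big)^{1/r}\leq C\,2^{-m}\sum_{\sigma\in\{\pm1\}^m}\Big\|\sum_i\sigma_ix_i\Big\| .
\end{equation}
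\end{definition}

We use three facts from the local theory of Banach spaces (e.g.\@ \cite{DJT95}).

\begin{proposition}\label{Local}
\begin{enumerate}
\item {\rm(Khintchine's inequality)} A space containing uniformly complemented $\ell^p_m$ for some $1<p<\infty$ contains uniformly complemented $\ell^2_m$.
\item {\rm(\cite{MP76})} A space without finite cotype contains uniformly isomorphic copies of $\ell^\infty_m$. By the Hahn--Banach theorem they are uniformly complemented.
\item {\rm(\cite{FT79}, \cite{Pi82})} An infinite dimensional space of non-trivial type contains uniformly complemented $\ell^2_m$.
\end{enumerate}
\end{proposition}

Proposition \ref{AllDegrees} now gives our first main result.

\begin{theorem}\label{Classical}
Let $1<p\leq\infty$ and $1\leq q<\infty$. Suppose that $X$ contains uniformly complemented $\ell^p_m$, and $Y$ contains uniformly complemented $\ell^q_m$. Then
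\[
\Ext^n(X,Y)\neq0\qquad\text{for every }n\geq1 .
\]
Moreover, this space is infinite dimensional and not Hausdorff.
\end{theorem}
\begin{proof}
By Prop.\@ \ref{Local}(1) we can assume that $p\in\{2,\infty\}$ and $q\in\{1,2\}$. Then one of the families $V(n)$, $H(n)$ is a retract of $X$, and one of the families $H(n)$, $(L^1(\Omega^{nL}))_L$ is a retract of $Y$. So the identity maps on functions factor as
\[
V(n)\xrightarrow{\ u\ }X\xrightarrow{\ v\ }H(n),\qquad H(n)\xrightarrow{\ w\ }Y\xrightarrow{\ s\ }\big(L^1(\Omega^{nL})\big)_L .
\]
We pair $Y$ with $V(n)$ by $y\otimes g\mapsto\int s(y)g$. Consider the cocycle and the asymptotic cycle
\[
\phi=w\,\xi_nP(v)\colon P_n(X)\to Y,\qquad c'=(P(u)\otimes1)c^n .
\]
As $P(v)P(u)$ is homotopic to $P(\iota)$, Prop.\@ \ref{AllDegrees} gives $\langle\phi,c'\rangle=1$.

The families $P(X)$ and $Y$ are constant, so $(\phi_L)$ is a bounded sequence of $n$-cocycles in $\Hom(P(X),Y)$. Each $\phi_L$ is a coboundary. Indeed, it vanishes on $\ker d$, so it defines a bounded operator of finite rank on the closed subspace $dP_n(X)\subseteq P_{n-1}(X)$, and such an operator extends.

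Suppose that the coboundaries form a closed subspace of $\Hom(P_n(X),Y)$. By the open mapping theorem $\phi_L=\psi_Ld$ with $\sup_L\|\psi_L\|<\infty$. This means $\phi\sim0$, contradicting Lemma \ref{Stokes}. Thus $\Ext^n(X,Y)$ is not Hausdorff. It is infinite dimensional, since an operator between Banach spaces whose range has finite codimension has closed range.
\end{proof}

\begin{example}
For all $n\geq1$ the groups $\Ext^n(\ell^2,\ell^2)$, $\Ext^n(c_0,\ell^2)$, $\Ext^n(\ell^2,\ell^1)$ and $\Ext^n(c_0,\ell^1)$ are non-zero. For $n\geq1$ we have $\Ext^n(\ell^p,\ell^q)=0$ exactly when $p=1$ or $q=\infty$. By Prop.\@ \ref{Local}(3) the theorem applies to any two infinite dimensional spaces of non-trivial type, for instance to uniformly convex ones.
\end{example}

Taking one of the two spaces to be $\ell^2$, which is a dual space, we get the dimensions.

\begin{corollary}\label{Infinite}
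For $X,Y$ as in Theorem \ref{Classical} we have $\pd X=\fd X=\injd Y=\infty$. In particular all three dimensions of an infinite dimensional space of non-trivial type are infinite, and every space of finite flat dimension has finite cotype.
\end{corollary}

\begin{remark}
Suppose $X$ and $W$ both satisfy the assumption made on $X$ in Theorem \ref{Classical}. Then the theorem applies to $X$ and $W^*$. Since $\Hom(P(X),W^*)$ is dual to $P(X)\ct W$, for no $k\geq0$ is the range of $P_{k+1}(X)\ct W\to P_k(X)\ct W$ closed. So the derived tensor product of two infinite dimensional Hilbert spaces, or of two copies of $c_0$, has homology in every degree. The spaces $\ell^1(S)$ are projective also among complete bornological spaces (\cite{BK17} \S2.2), hence this statement and the non-vanishing in Theorem \ref{Classical} hold in that category too.
\end{remark}

\section{Spaces of finite homological dimension}

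In this section we multiply complexes of length $1$. Corollary \ref{Infinite} is what keeps the products exact.

\subsection{Embeddings of $\ell^1$ into $\ell^1$}\label{Embeddings}

For $X=\K$ the next statement recovers the theorem of \cite{Bo81}. We need it with coefficients, and give a direct construction.

\begin{proposition}\label{Shift}
Let $X$ be a Banach space of finite cotype. There are spaces $E,F$ isometric to $\ell^1$ and a bounded operator $j\colon E\to F$, such that
\begin{enumerate}
\item $\|f\|\leq2\|(j\otimes1)f\|$ for all $f\in E\ct X$,
\item there are unit vectors $y_L\in E\ct c_0$ with $\|(j\otimes1)y_L\|=1/(L+1)$, $L\geq1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $r,C$ be as in (\ref{Cotype}), and fix an integer $m\geq(2C)^r$. Put $M=\{1,\ldots,m\}$ and $D=\{\pm1\}^m$, both with the uniform probability measure, and define
\[
R\colon L^1(M)\longrightarrow L^1(D),\qquad(Rg)(\sigma)=\sum_{i\in M}\sigma_i\,g(i).
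\]
Clearly $\|R\|\leq m$. We identify $L^1(-)\ct X$ with $L^1(-;X)$, and use the same letter for an operator and for its extension to vector valued functions. For $g\in L^1(M;X)$ H\"older's inequality and (\ref{Cotype}) give
\begin{equation}\label{Expansion}
\|g\|\leq m^{-1/r}\Big(\sum_i\|g(i)\|^r\Big)^{1/r}\leq\tfrac12\|Rg\| .
\end{equation}
For $0\leq t\leq L$ let $E_{L,t}=L^1(M^t\times D^{L-t})$. For $t\geq1$ let $R_t\colon E_{L,t}\to E_{L,t-1}$ be $R$ applied in the $t$-th variable. Define
\begin{gather*}
j_L\colon\bigoplus_{t=0}^LE_{L,t}\longrightarrow E_{L,0}\oplus\bigoplus_{t=1}^LE_{L,t-1},\\
j_L(f_0,\ldots,f_L)=(f_0,\ f_0-R_1f_1,\ \ldots,\ f_{L-1}-R_Lf_L).
\end{gather*}
We have $\|j_L\|\leq m+2$. Let $j\colon E\to F$ be the $\ell^1$-sum of all the $j_L$.

1. It is enough to treat each $j_L$. Let $f=(f_0,\ldots,f_L)$ take values in $X$. Integrating (\ref{Expansion}) over the remaining variables we get
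\[
2\|f_t\|\leq\|R_tf_t\|\leq\|f_{t-1}\|+\|f_{t-1}-R_tf_t\|,\qquad1\leq t\leq L .
\]
Summation over $t$ gives $2(\|f\|-\|f_0\|)\leq\|f\|+\|j_Lf\|-\|f_0\|$. Therefore $\|f\|\leq\|j_Lf\|+\|f_0\|\leq2\|j_Lf\|$.

2. Let $(\delta_i)_{i\in M}$ be the standard basis of $\ell^\infty(M)$, and regard $\sigma\in D$ as the vector $\sum_i\sigma_i\delta_i$. Define functions with values in $\ell^\infty(M^L)\subset c_0$ by
\[
f_t(i_1,\ldots,i_t,\sigma^{t+1},\ldots,\sigma^L)=\delta_{i_1}\otimes\ldots\otimes\delta_{i_t}\otimes\sigma^{t+1}\otimes\ldots\otimes\sigma^L .
\]
All their values have norm $1$, and $R_tf_t=f_{t-1}$. So $f=(f_0,\ldots,f_L)$ has norm $L+1$, while $j_Lf=(f_0,0,\ldots,0)$ has norm $1$. We put $y_L=f/(L+1)$.
\end{proof}

\begin{remark}
Take $X=\K$, so that $m$ is an absolute constant. By part 2 every left inverse of $j_L$ has norm at least $L+1$. The domain of $j_L$ has dimension $N\leq(L+1)2^{mL}$. Thus we obtain subspaces of $\ell^1$ that are uniformly isomorphic to $\ell^1_N$, and onto which every projection has norm at least a constant multiple of $\log N$.
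\end{remark}

\subsection{Prescribing the dimension}\label{Prescribing}

Part 2 of Prop.\@ \ref{Shift} says that $(y_L)$ is an asymptotic $1$-cycle in $(E\to F)\ct c_0$. In the top degree of a resolution there are no boundaries, so here the norms of an asymptotic cycle already show that it is non-trivial.

\begin{lemma}\label{Top}
Let $0\to Q_n\to\ldots\to Q_0\to X\to0$ be a resolution of a Banach space by $\ell^1$-spaces, $n\geq1$. Suppose that for some Banach space $W$ there is an asymptotic $n$-cycle in $Q\ct W$ consisting of unit vectors. Then $\pd X=\fd X=n$.
\end{lemma}
\begin{proof}
Clearly $\fd X\leq\pd X\leq n$. The operator $Q_n\ct W\to Q_{n-1}\ct W$ is not bounded below, so its adjoint $\Hom(Q_{n-1},W^*)\to\Hom(Q_n,W^*)$ is not onto. The cokernel of this adjoint is $\Ext^n(X,W^*)$.
\end{proof}

\begin{theorem}\label{AllValues}
For every integer $n\geq0$ there is a separable Banach space $X_n$ with
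\[
\pd X_n=\fd X_n=\injd X_n^*=n .
\]
\end{theorem}
\begin{proof}
We construct inductively a space $X_n$, a resolution $Q$ of $X_n$ of length $n$ by separable $\ell^1$-spaces, a Banach space $W$, and an asymptotic $n$-cycle $z$ in $Q\ct W$ consisting of unit vectors. By Lemma \ref{Top} and Prop.\@ \ref{Relations} this is enough. For $n=0$ we take $X_0=Q_0=W=\K$ and $z_L=1$.

Suppose these data are given for $n$. Then $\fd X_n\leq n$, so $X_n$ has finite cotype by Cor.\@ \ref{Infinite}. Let $j\colon E\to F$ and $y=(y_L)$ be given by Prop.\@ \ref{Shift} for $X_n$. We put $E$ in degree $1$, $F$ in degree $0$, and define
\[
Q'=(E\xrightarrow{\ j\ }F)\ct Q,\qquad X_{n+1}=(F\ct X_n)\big/(j\otimes1)(E\ct X_n).
\]
By Prop.\@ \ref{Shift}(1) the operator $j\otimes1\colon E\ct X_n\to F\ct X_n$ is injective and has closed range. In particular $X_{n+1}$ is a separable Banach space.

By Lemma \ref{Monoidal} the complex $Q'$ consists of separable $\ell^1$-spaces, and it has length $n+1$. It is the cone of $j\otimes1\colon E\ct Q\to F\ct Q$. By the same lemma these two complexes are resolutions of $E\ct X_n$ and $F\ct X_n$. The long exact sequence of the cone shows that $Q'$ has no homology in positive degrees, and that the bounded map $Q'_0=F\ct Q_0\to X_{n+1}$ identifies $H_0(Q')$ with $X_{n+1}$. So $Q'$ is a resolution of $X_{n+1}$.

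Finally, by (\ref{Leibniz}), $y\times z$ is an asymptotic $(n+1)$-cycle in $Q'\ct(c_0\ct W)$ consisting of unit vectors.
\end{proof}

We can now list all possibilities.

\begin{corollary}
The pairs $(\fd X,\pd X)$ for non-zero Banach spaces $X$ are exactly $(n,n)$ and $(n,\infty)$ with $0\leq n\leq\infty$, and each of them is realized by a separable space. The injective dimension takes every value $0\leq n\leq\infty$.
\end{corollary}
\begin{proof}
By Prop.\@ \ref{Relations} no other pair occurs. For finite $n$ the two pairs are realized by $X_n$ and $X_n\oplus L^1[0,1]$ (Ex.\@ \ref{LOne}), and the injective dimension $n$ by $X_n^*$. For $n=\infty$ we take $\ell^2$ (Cor.\@ \ref{Infinite}).
\end{proof}

\end{document}
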